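# The grand arc graph has infinite asymptotic dimension: a proof by Dehn twists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kopreski proved that the grand arc graph, and more generally every witness-cocompact arc and curve model of an infinite-type surface, has infinite asymptotic dimension. We give a short direct proof. We also recover both of his lower bounds for compact surfaces, without his hypothesis of Gromov hyperbolicity. The proof maps the boundary of a cube into a mapping class group, pushes it far away by positive Dehn twists, and applies Lebesgue's covering theorem.

## 1. Introduction

Surfaces are connected and oriented. Curves and arcs are simple, essential and non-peripheral, and are taken up to isotopy. Endpoints of arcs may slide along the boundary. We write $i(u,v)$ for geometric intersection number, and say that $u$ *crosses* $v$ if $i(u,v)>0$. The mapping class group $\operatorname{Mod}(\Sigma)$ fixes $\partial\Sigma$ pointwise, and $T_c$ is the left Dehn twist about $c$.

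Connected graphs are non-empty and carry the path metric. Recall that $\operatorname{asdim}M\le n-1$ means that, for every $R$, there is a uniformly bounded cover of $M$ such that each $R$-ball meets at most $n$ of its members.

We prove the following theorem. Its terms are recalled in §2.

**Theorem A.**

1. *Let $\Omega$ be an infinite-type surface with finite grand splitting. If the grand arc graph $\mathcal G(\Omega)$ is non-empty and connected, then $\operatorname{asdim}\mathcal G(\Omega)=\infty$.*
2. *Every witness-cocompact arc and curve model on an infinite-type surface has infinite asymptotic dimension.*
3. *Every connected prescribed arc graph satisfies $\operatorname{asdim}\mathcal A(\Sigma,\Gamma)\ge-\chi(\Sigma)-1$.*
4. *Every cocompact arc and curve model on a compact surface $\Sigma$ of genus $g$ has asymptotic dimension at least $g-\lceil\chi(\Sigma)/2\rceil$.*

### Previous results

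Kopreski [Ko, Theorems 1.1–1.3] proved (1) and (2), and proved (3) and (4) for Gromov-hyperbolic graphs. Earlier lower bounds for particular curve graphs come from Fujiwara–Whyte [FW] and Leininger–Schleimer [LS].

Kopreski's proof, also summarized in [KS, §3], is the only one I know. It rests on Gabai's theorem that the ending lamination space of a punctured sphere is a Nöbeling space [Ga]. To apply that theorem, it uses:

- hyperbolicity of prescribed arc graphs;
- the Klarreich and Schleimer descriptions of Gromov boundaries;
- the Dowdall–Taylor theory of alignment-preserving maps;
- an extension of the Buyalo–Lebedeva dimension inequality.

Parts (2) and (4) also use hierarchical hyperbolicity and the Rafi–Schleimer theorem on covers.

### What is new

The proof below uses none of these results. It derives all four parts from one statement with no hyperbolicity hypothesis.

Let $\Sigma$ be compact. A **$\Sigma$-graph** is a connected graph $M$ with an action of $\operatorname{Mod}(\Sigma)$ by automorphisms, together with:

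- an equivariant assignment of a non-empty finite set $\pi(v)$ of arcs and curves of $\Sigma$ to each vertex $v$;
- a constant $L\ge0$ such that $i(u,u')\le L$ whenever $u\in\pi(v)$, $u'\in\pi(v')$, and $v,v'$ are adjacent.

**Theorem B.** *If $\Sigma$ has genus $g$ and $b$ boundary components, then every $\Sigma$-graph has asymptotic dimension at least*
$$
n(\Sigma)=\begin{cases}b-3&\text{if }g=0,\\ 2g-1+\lfloor b/2\rfloor&\text{if }g\ge1.\end{cases}
$$

For planar surfaces this is sharp, by the upper bound for curve graphs in [BB].

Besides textbook surface topology [FM] and elementary homotopy theory, we use two classical facts.

- **Lebesgue's covering theorem** [HW]. If no member of a finite closed cover of $[0,1]^n$ meets two opposite faces, then some point lies in at least $n+1$ members.
- If $S$ is a sphere with $p\ge4$ holes, then $\operatorname{Mod}(S)$ has a finite $K(\pi,1)$. Indeed, it is the product of $\mathbb Z^{p-1}$ and a pure braid group, and the latter is an iterated extension of finitely generated free groups.

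### The idea, and credits

Start with the boundary of a large cube in a lattice of commuting Dehn twists. At each point, repeatedly apply large positive twists about a weighted multicurve that varies continuously with the point. A connectivity lemma lets us arrange that the successive multicurves fill the surface again and again. Positive twists cannot cancel, so opposite faces end up far apart. We then fill in the cube and apply Lebesgue's theorem.

Lemma 1 is a signed form of standard facts about annular projections [MM, §2.4], including the annular case of Behrstock's inequality [Be]. Lemma 2 adapts Harer's puncture-forgetting induction [Ha]; compare [HV] and [Lo, §2]. Both lemmas are proved here. Tracking large projections along a product of mapping classes is familiar from [CLM]. Pushing away from a ball in the curve complex is used in low dimensions in [Wr, CP]. The reductions to a planar subsurface and to a hyperelliptic quotient follow [Ko].

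## 2. Theorem B implies Theorem A

Let $\Sigma$ be a compact essential subsurface of a surface $\Omega$, and let $v$ be a finite collection of arcs and curves in $\Omega$. Put $v$ in minimal position with $\partial\Sigma$, and let $\pi_\Sigma(v)$ be the finite set of essential arcs and curves in which its members meet $\Sigma$. This is the usual subsurface projection. It preserves disjointness and is equivariant under $\operatorname{Mod}(\Sigma)$, which acts on $\Omega$ by extension by the identity.

An infinite-type surface is exhausted by compact essential subsurfaces $\Sigma$, and $n(\Sigma)\to\infty$ along such an exhaustion.

**(1)** The grand splitting is a finite family of disjoint closed sets of ends. The vertices of $\mathcal G(\Omega)$ are the arcs joining ends in different sets, and edges record disjointness [BV]. For large $\Sigma$, no component of $\Omega\setminus\Sigma$ has ends in two different sets. Every vertex then has non-empty projection to $\Sigma$. Thus $\mathcal G(\Omega)$ is a $\Sigma$-graph, with $L=0$, for all large $\Sigma$.

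**(2)** An *arc and curve model* is a connected graph whose vertices are finite collections of arcs and curves, on which the compactly supported pure mapping classes act naturally. A *witness* is a compact essential subsurface without pants components, each component of which meets every vertex essentially. The model is *witness-cocompact* if it has a witness and, in each witness, the projections of adjacent vertices have bounded intersection number. Every large $\Sigma$ is then a witness, so the model is a $\Sigma$-graph for all large $\Sigma$.

**(3)** The vertices of $\mathcal A(\Sigma,\Gamma)$ are the arcs joining boundary components related by $\Gamma$, and edges record disjointness. Remove from $\Sigma$ annuli about $g$ disjoint curves with connected complement. This leaves a sphere $S$ with $2g+b$ holes. Since $\partial\Sigma\subset\partial S$, every arc has non-empty projection to $S$. So $\mathcal A(\Sigma,\Gamma)$ is an $S$-graph, and $n(S)=2g+b-3=-\chi(\Sigma)-1$.

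**(4)** A cocompact model has finitely many orbits of edges, so it is a $\Sigma$-graph with $\pi(v)=v$. Moreover,
$$g-\lceil\chi(\Sigma)/2\rceil=2g-1+\lfloor b/2\rfloor\le\max\{n(\Sigma),0\}.\qquad\square$$

## 3. Setting for Theorem B

Fix a $\Sigma$-graph $M$, and put $n=n(\Sigma)$ and $Q=[0,1]^n$. We may assume $n\ge1$. We may also assume $\chi(\Sigma)<0$: the closed torus can be replaced by the one-holed torus, which has the same curves, intersection numbers and value of $n$.

A family of curves *fills* if every curve crosses one of its members. Every arc then does too.

Let $S$ be a sphere with $p=n+3$ holes, and write $t_c=T_c^2$ for each curve $c$ of $S$. We need a finite-index subgroup $G\le\operatorname{Mod}(S)$ containing every $t_c$, a homomorphism $G\to\operatorname{Mod}(\Sigma)$, and a $G$-equivariant assignment of a non-empty multicurve $\hat c\subset\Sigma$ to each $c$. They must have these properties:

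- $t_c$ acts on $\Sigma$ as a product of twists about the curves of $\hat c$, each with exponent between $1$ and $4$.
- If $c,c'$ are distinct and disjoint, then $\hat c,\hat c'$ are disjoint and have no curve in common.
- If a finite family of curves $c$ fills $S$, then the multicurves $\hat c$ together fill $\Sigma$.

**If $g=0$,** take $S=\Sigma$, $G=\operatorname{Mod}(S)$ and $\hat c=c$.

**If $g\ge1$,** then $p=2g+2+\lfloor b/2\rfloor$. Take the double cover of $S$ that is non-trivial over exactly $2g+2$ boundary circles. Cap off the preimages of these circles, leaving one uncapped if $b$ is odd. The result is $\Sigma$.

Let $\hat c$ be the preimage of $c$, with parallel components identified. Every element of $\operatorname{Mod}(S)$ lifts, since it acts trivially on $H_1(S)$. Those having a lift that fixes the boundary pointwise form a finite-index subgroup $G$, and this unique lift defines the homomorphism. The element $t_c$ lifts to one twist if the preimage of $c$ is connected, and to two squared twists otherwise.

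For the remaining properties, view the interior of $\Sigma$ as a double cover of a hyperbolic orbifold with cusps and cone points of order two. Distinct curves of $S$ have distinct geodesic representatives there, a curve around exactly two cone points collapsing to a segment joining them. Their preimages are closed geodesics of $\Sigma$. A filling family cuts the orbifold into discs with at most one cusp or cone point, so its preimage cuts $\Sigma$ into discs with at most one cusp.

In both cases $G$ has a finite $K(G,1)$.

## 4. Three lemmas

### Twisting numbers

Give the interior of $\Sigma$ a complete hyperbolic metric of finite area, and represent arcs and curves by geodesics.

For each curve $a$, fix a lift $\tilde a\subset\mathbb H^2$ and a generator $\gamma$ of its stabilizer. The endpoints of $\tilde a$ cut the circle at infinity into two open intervals. Identify each with $\mathbb R$ so that $\gamma$ acts by adding $1$. Order these two lines so that the lift of $T_a$ which is the identity just on the first side of the twisting strip about $\tilde a$ equals $\gamma$ just on the second side.

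A geodesic $\tilde u$ crossing $\tilde a$ has endpoints $\tilde u_1,\tilde u_2$ on the two lines. Put $\tau(\tilde u)=\tilde u_2-\tilde u_1$. For two such geodesics,
$$
\tilde u\text{ crosses }\gamma^k\tilde v\iff k\text{ is strictly between }\tilde u_1-\tilde v_1\text{ and }\tilde u_2-\tilde v_2. \tag{1}
$$
This interval has length $|\tau(\tilde u)-\tau(\tilde v)|$.

If an arc or curve $u$ crosses $a$, choose a lift $\tilde u$ crossing $\tilde a$ and set $\tau_a(u)=\tau(\tilde u)$. Since $u$ is simple, (1) shows that another choice changes this number by at most $1$.

Now let $\tilde a'\neq\tilde a$ be a lift of a curve, with $\tilde a'$ disjoint from $\tilde a$. Its endpoints bound an interval in one of the two lines, called its *shadow*. **Shadows have length less than $1$**, because $\tilde a'$ and $\gamma\tilde a'$ neither cross nor share an endpoint.

**Lemma 1.** *Let $u,v$ be arcs or curves crossing a curve $a$.*

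*(a) We have $|\tau_a(u)-\tau_a(v)|\le 2i(u,v)+3$.*

*(b) Let $t$ be a product of powers of twists about disjoint curves, among which $a$ occurs with exponent $k$, possibly zero. Then $|\tau_a(tu)-\tau_a(u)-k|\le3$.*

*(c) If $v$ is a curve and $|\tau_a(u)-\tau_a(v)|>3$, then $u$ crosses $v$ and $|\tau_v(u)-\tau_v(a)|\le4$.*

*Proof.* (a) By (1), $\tilde u$ crosses at least $|\tau_a(u)-\tau_a(v)|-1$ of the disjoint geodesics $\gamma^k\tilde v$. The point $\tilde u\cap\tilde a$ divides $\tilde u$ into two closed rays. It suffices to show that each contains at most $i(u,v)+1$ of these crossings.

Let $\tilde a'$ be the next lift of $a$ along the ray. The part of the ray before $\tilde a'$, or the whole ray if there is no such lift, projects injectively to $\Sigma$. So it contains at most $i(u,v)$ crossings. A translate $\gamma^k\tilde v$ meeting the rest of the ray crosses $\tilde a'$ as well as $\tilde a$, and therefore ends in the shadow of $\tilde a'$. This happens for at most one $k$.

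(b) The lifts of the twisting curves cut $\mathbb H^2$ into regions, two of which, $R_1$ and $R_2$, adjoin $\tilde a$. Outside the twisting strips, some lift $\tilde t$ is the identity on $R_1$ and equals $\gamma^k$ on $R_2$.

A point of the first line either is a limit point of $R_1$, and is fixed by $\tilde t$, or lies in the shadow of a side of $R_1$, and that shadow is preserved. So $\tilde t$ moves it by less than $1$. The same holds for $\gamma^{-k}\tilde t$ on the second line. Hence $|\tau(\tilde t\tilde u)-\tau(\tilde u)-k|\le2$. The choice of lift of $tu$ adds at most $1$.

(c) By (1), $\tilde u$ crosses three consecutive translates $\tilde v_-,\tilde v_0,\tilde v_+$ of $\tilde v$. So does $\tilde a$. Apply a deck transformation taking $\tilde v_0$ to the lift used to define $\tau_v$. Then $\tilde u$ and $\tilde a$ each have one endpoint in the shadow of $\tilde v_-$ and the other in the shadow of $\tilde v_+$. Their values of $\tau$ differ by at most $2$, and the two choices of lift add at most $2$. $\square$

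### Curves that must cross

The curve complex of $S$ has the multicurves as its simplices. Each simplex has at most $p-3$ vertices. A *splitting* is a partition of the holes into sets $A,B$, each with at least two elements. Every curve induces a splitting.

Call a curve *transverse* to $A|B$ if it separates two holes of $A$ and also separates two holes of $B$. Such a curve crosses every curve that induces $A|B$.

**Lemma 2.** *For every splitting of a sphere $S$ with $p\ge4$ holes, the curve complex has a $\operatorname{Mod}(S)$-invariant, $(p-5)$-connected full subcomplex $Z$ whose vertices are all transverse to the splitting.*

Here $(-1)$-connected means non-empty.

*Proof.* Regard holes as punctures. For $p=4$, take all transverse curves.

For $p>4$, we may assume $|A|\ge3$. Choose $z\in A$ and $y\in B$. Fill in $z$, and let $Z'$ be the complex given by induction for $(A\setminus\{z\})|B$. Let $Z_0$ be the full subcomplex on the curves of $S$ that become vertices of $Z'$. Let $\mathcal E$ be the set of curves bounding a disc whose punctures are exactly $y,z$. Let $Z$ be the full subcomplex spanned by $Z_0$ and $\mathcal E$. It is invariant, and its vertices are transverse to $A|B$.

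Distinct curves of $\mathcal E$ cross. So $Z$ is obtained from $Z_0$ by coning off, for each $e\in\mathcal E$, the subcomplex $\Lambda_e\subset Z_0$ of curves disjoint from $e$. Filling in $z$ maps $\Lambda_e$ isomorphically onto $Z'$.

We claim that $\Lambda_e\hookrightarrow Z_0$ is a homotopy equivalence. Use geodesic representatives, and let $\alpha$ be the arc from $z$ to $y$ inside $e$. Consider a simplicial map $f$ from a finite complex to $Z_0$. If some curve in its image meets $\alpha$, choose such a curve $c$ meeting $\alpha$ closest to $z$. Slide that strand of $c$ along $\alpha$ and across $z$, obtaining $c'$.

The curves $c,c'$ agree once $z$ is filled in, so $c'\in Z_0$. Also, $c'$ is disjoint from $c$ and from every curve in the image of $f$ that is disjoint from $c$. Replacing $c$ by $c'$ therefore changes $f$ by a straight-line homotopy. This decreases $\sum_v i(f(v),\alpha)$ and moves no vertex mapped into $\Lambda_e$. Repeating, we homotope $f$ into $\Lambda_e$, relative to the part already there. The claim follows by Whitehead's theorem.

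Thus the union of $Z_0$ and one cone is contractible. Collapsing it turns $Z$ into a wedge of suspensions of $Z'$. Since $Z'$ is $(p-6)$-connected, $Z$ is $(p-5)$-connected. $\square$

### From bounded jumps to continuous maps

Let $F\subset G$ be finite. Call a function $h:\partial Q\to G$ **$F$-continuous** if every $x$ has a neighbourhood that $h$ maps into $h(x)F$.

**Lemma 3.** *Let $G$ act simplicially on an $(n-2)$-connected complex $Z$, and let $F\subset G$ be finite. There is a finite subcomplex $K\subset Z$ such that every $F$-continuous $h:\partial Q\to G$ admits a continuous map $\varphi:\partial Q\to Z$ with $\varphi(x)\in h(x)K$ for all $x$.*

*Proof.* Put $F'=F^{-1}F$. Starting with a vertex $K_0$, choose finite subcomplexes $K_{l+1}\supset F'K_l$, for $0\le l\le n-2$, such that every map $S^l\to F'K_l$ is null-homotopic in $K_{l+1}$. This is possible because the finite $l$-skeleton of $F'K_l$ is null-homotopic in $Z$, and a null-homotopy has compact image.

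Given $h$, triangulate $\partial Q$ so finely that $h(y)\in h(x)F'$ whenever $x,y$ lie in a common simplex. Let $x_\sigma$ be the barycentre of a simplex $\sigma$. Define $\varphi$ over successive skeleta so that $\varphi(\sigma)\subset h(x_\sigma)K_{\dim\sigma}$. The boundary of an $(l+1)$-simplex $\sigma$ maps into $h(x_\sigma)F'K_l$, so the required extension exists. Take $K=F'K_{n-1}$. $\square$

## 5. Pushing opposite faces apart

A *chain of length $d$* is a sequence $u_0,\dots,u_d$ of arcs and curves of $\Sigma$ in which consecutive terms have intersection number at most $L$.

**Proposition 4.** *For every integer $D\ge1$ there are a finite set $F\subset G$ and $F$-continuous maps $H_N:\partial Q\to G$, for $N=1,2,\dots$, with the following property. Let $U$ be a finite set of arcs and curves of $\Sigma$. For all sufficiently large $N$, and all $x,y$ on opposite faces of $Q$, no chain of length at most $D$ joins $H_N(x)U$ to $H_N(y)U$.*

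It is essential that $F$ does not depend on $N$.

*Proof.* Let $r$ be the number of splittings of $S$. List the corresponding complexes from Lemma 2 as $Z_1,Z_2,\dots$, repeating with period $r$. They are $(n-2)$-connected. Let $\kappa=3g-3+b$, the largest number of distinct disjoint curves in $\Sigma$, and put
$$m=r+(D+1)r\kappa.$$

**Step 1: construction.** Fix a pants decomposition $c_1,\dots,c_n$ of $S$, and set
$$h_0(x)=\prod_{s=1}^n t_{c_s}^{\lfloor N^2x_s\rfloor}.$$
This map is $F_0$-continuous, where $F_0$ consists of the products of subsets of $\{t_{c_1}^{-1},\dots,t_{c_n}^{-1}\}$.

Suppose $h_{j-1}$ is $F_{j-1}$-continuous, with $F_{j-1}$ independent of $N$. Lemma 3 gives a finite subcomplex $K_j\subset Z_j$, independent of $N$, and a continuous map $\varphi_j:\partial Q\to Z_j$ with $\varphi_j(x)\in h_{j-1}(x)K_j$. Write $\varphi_j(x)=\sum_c w_c(x)\,c$ in barycentric coordinates, and define
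$$h_j(x)=\Big(\prod_c t_c^{\lfloor nNw_c(x)\rfloor}\Big)\,h_{j-1}(x).$$
The curves of positive weight are disjoint, so their twists commute.

For $y$ near $x$, each exponent at $y$ equals the exponent at $x$ or is one less, and it is zero if $w_c(x)=0$. Consequently
$$h_j(x)^{-1}h_j(y)=\Big(\prod_{c\in\sigma}t_c^{-1}\Big)\,h_{j-1}(x)^{-1}h_{j-1}(y)$$
for some possibly empty simplex $\sigma$ of $K_j$. So $h_j$ is $F_j$-continuous for a finite set $F_j$ independent of $N$.

Put $H_N=h_m$ and $F=F_m$.

**Step 2: twists add up.** Fix $U$ and a finite filling set $\mu$ of curves of $\Sigma$. Let $V$ be the union of $U$, $\mu$, and the multicurves $\hat c$ for which $c$ is some $c_s$ or a vertex of one of $K_1,\dots,K_m$. This finite set is independent of $N$. Below, $O(1)$ denotes a quantity bounded independently of $N$, of the point of $\partial Q$, and of the arcs and curves involved.

For $h\in G$ and a curve $a$ of $\Sigma$, choose $u\in h\mu$ crossing $a$ and put $\tau_a(h)=\tau_a(u)$. By Lemma 1(a),
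$$\tau_a(u)=\tau_a(h)+O(1)\quad\text{for every }u\in hV\text{ crossing }a.\tag{2}$$

Fix $x\in\partial Q$ and write $h_j=h_j(x)$. At time $j$ we apply the multitwist $h_jh_{j-1}^{-1}$ to $\Sigma$. Let $k_j(a)$ be the exponent of $T_a$ in it, so that $0\le k_j(a)\le4nN$. Every curve twisted at time $j$ lies in $h_{j-1}V$. It also lies in $h_jV$, since the multitwist fixes it. We claim that, for every curve $a$,
$$\tau_a(h_j)=\tau_a(h_{j-1})+k_j(a)+O(1).$$
If $a$ crosses a curve twisted at time $j$, then $k_j(a)=0$, and we apply (2) twice to that curve. Otherwise, apply Lemma 1(b) to a curve of $h_{j-1}\mu$ crossing $a$, and then (2).

Define
$$\theta_a(j)=\tau_a(h_0)+k_1(a)+\dots+k_j(a),$$
which is non-decreasing in $j$. Since $m$ is fixed, there is a constant $C$, independent of $N$, $x$ and $a$, such that
$$|\tau_a(u)-\theta_a(j)|\le C\quad\text{whenever }0\le j\le m\text{ and }u\in h_jV\text{ crosses }a.\tag{3}$$

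Call $a$ *heavy at time $j$* if $k_j(a)\ge N$. At each time $j\geq1$, some vertex $c$ of $Z_j$ has weight at least $1/n$, and all curves of $\hat c$ are then heavy. Over $r$ consecutive times, these vertices include one transverse to each splitting, so they fill $S$. Therefore
$$\text{the heavy curves from any }r\text{ consecutive times fill }\Sigma.\tag{4}$$

**Step 3: short chains keep crossing the original curves.** We show that, for large $N$ independent of $x$,
$$\text{if }u_0,\dots,u_d\text{ is a chain with }u_0\in h_mU\text{ and }d\le D,\text{ then }u_d\text{ crosses every curve of every }\hat c_s.\tag{5}$$

Put $\varepsilon_d=C+4+d(2L+3)$, and assume $N>\varepsilon_{D+1}+C+3$. Say that $u$ *sees $(a,j)$ with error $\varepsilon$* if $a$ is heavy at time $j$, $u$ crosses $a$, and
$$\tau_a(u)\ge\theta_a(j)-\varepsilon.$$
All errors below lie between $\varepsilon_0$ and $\varepsilon_{D+1}$. We make two observations.

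*(i) Suppose $u$ sees $(a,j)$, and $a'$ crosses $a$ and is heavy at a time $l<j$. Then $u$ sees $(a',l)$ with error $\varepsilon_0$.*

Indeed, (3) gives $\tau_a(a')\le\theta_a(l)+C\le\theta_a(j)-N+C$. Hence $\tau_a(u)-\tau_a(a')>3$. By Lemma 1(c), $u$ crosses $a'$, and
$$\tau_{a'}(u)\ge\tau_{a'}(a)-4\ge\theta_{a'}(j)-C-4\ge\theta_{a'}(l)-\varepsilon_0.$$

*(ii) Suppose $u$ sees $(a,j)$ with error $\varepsilon$, and $j>r\kappa$. Then the curves that $u$ sees with error $\varepsilon$, at times at least $j-r\kappa$, fill $\Sigma$.*

Start with $P=\{a\}$. If $P$ does not fill, a regular neighbourhood of its union has an essential non-peripheral boundary curve $q$. This curve crosses no member of $P$, and every curve crossing $q$ crosses a member of $P$.

By (4), some curve $a'$ crossing $q$ is heavy at one of the $r$ times just before the earliest time used so far. It crosses a member of $P$, so $u$ sees it by (i). Add $a'$ to $P$ and repeat.

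Each new $q$ crosses no member of the current $P$. It is therefore disjoint from all earlier choices of $q$, and distinct from them, since each of those crosses a member of $P$. So there are at most $\kappa$ such choices, and $P$ fills after at most $\kappa$ additions. This proves (ii).

Now take a chain starting at $u_0\in h_mU$. We claim that each term $u_d$ with $d\le D+1$ sees some $(a,j)$ with error $\varepsilon_d$ and
$$j>(D+1-d)r\kappa.$$
For $d=0$, use (4) to find a curve crossing $u_0$ that is heavy at a time $j>m-r$, and apply (3). For the inductive step, $u_{d+1}$ crosses one of the filling curves that (ii) provides for $u_d$. By Lemma 1(a), it sees that curve with error $\varepsilon_d+2L+3=\varepsilon_{d+1}$.

Suppose (5) fails, so that $u_d$ does not cross some $e\in\hat c_s$. Extend the chain by $u_{d+1}=e$. Then $e$ sees some $(a,j)$ with error $\varepsilon_{d+1}$. But $h_0$ fixes $e$, so $e\in h_0V$, and (3) gives
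$$\tau_a(e)\le\theta_a(0)+C\le\theta_a(j)-N+C<\theta_a(j)-\varepsilon_{d+1}.$$
This contradiction proves (5).

**Step 4: opposite faces.** Let $x_s=0$ and $y_s=1$, and choose $e\in\hat c_s$. Suppose a chain of length $d\le D$ joins $u_0\in h_m(x)U$ to $u_d\in h_m(y)U$. By (5), all its terms cross $e$. Lemma 1(a) then gives
$$|\tau_e(u_d)-\tau_e(u_0)|\le D(2L+3).$$

On the other hand, the exponent of $T_e$ is $0$ in $h_0(x)$ and at least $N^2$ in $h_0(y)$. So $\tau_e(h_0(y))-\tau_e(h_0(x))\ge N^2-O(1)$, by Lemma 1(b) and (2). Applying (3) at $x$ and at $y$ gives
$$\tau_e(u_d)-\tau_e(u_0)\ge N^2-4mnN-O(1).$$
These two estimates are incompatible for large $N$. $\square$

## 6. Proof of Theorem B

Fix a vertex $v_*$ of $M$ and an element $u_*\in\pi(v_*)$. Since $u_*$ has infinite orbit and $\pi(v_*)$ is finite, $M$ has more than one vertex. So for $D\ge2$, any vertices $v,v'$ at distance at most $D$ are joined by an edge path of length between $1$ and $D$. It follows that any element of $\pi(v)$ is joined to any element of $\pi(v')$ by a chain of length at most $D$.

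Let $Y$ be the universal cover of a finite simplicial $K(G,1)$. Choose a finite subcomplex $Y_0$ with $GY_0=Y$, and put
$$R=\max\{d_M(v_*,hv_*):h\in G,\ hY_0\cap Y_0\ne\varnothing\}.$$
Suppose $\operatorname{asdim}M\le n-1$. Then $M$ has a cover $\mathcal W$ by sets of diameter at most some integer $\Delta$, such that every closed $R$-ball meets at most $n$ members.

Apply Proposition 4 with $D=\Delta+2R+2$. Lemma 3, applied to $Y$, gives a finite subcomplex $K\subset Y$, independent of $N$, and continuous maps $\psi_N:\partial Q\to Y$ with $\psi_N(x)\in H_N(x)K$. The set
$$U=\{hu_*:h\in G,\ hY_0\cap K\neq\varnothing\}$$
is finite and independent of $N$. Fix $N$ large enough for this $U$.

Since $Y$ is contractible, $\psi_N$ extends to a continuous map $\psi:Q\to Y$. For each $x\in Q$, choose $f(x)\in G$ with $\psi(x)\in f(x)Y_0$, and define $v(x)=f(x)v_*$. This function has two properties.

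- *It takes finitely many values, and it maps a neighbourhood of each $x$ into the closed $R$-ball about $v(x)$.* Indeed, the translates of $Y_0$ form a locally finite closed cover of $Y$. Only finitely many meet $\psi(Q)$, and for $y$ near $x$, the translate $f(y)Y_0$ contains $\psi(x)$.
- *If $x,y$ lie on opposite faces, then $d_M(v(x),v(y))>D$.* Indeed, for $x\in\partial Q$, the element $f(x)u_*$ lies in both $\pi(v(x))$ and $H_N(x)U$, so Proposition 4 applies.

The closures of the sets $v^{-1}(W)$, for $W\in\mathcal W$, form a finite closed cover of $Q$. If $x$ lies in the closure of $v^{-1}(W)$, then $W$ meets the closed $R$-ball about $v(x)$. Thus each point lies in at most $n$ of these closures. None of them meets two opposite faces, because $D>\Delta+2R$.

This contradicts Lebesgue's covering theorem. Hence $\operatorname{asdim}M\ge n$. $\square$

## References

[BV] A. Bar-Natan and Y. Verberne, *The grand arc graph*, Math. Z. 305 (2023), Paper No. 20.

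[Be] J. Behrstock, *Asymptotic geometry of the mapping class group and Teichmüller space*, Geom. Topol. 10 (2006).

[BB] M. Bestvina and K. Bromberg, *On the asymptotic dimension of the curve complex*, Geom. Topol. 23 (2019), 2227–2276.

[CP] R. Cao and R. Prakash, *Simple connectivity of spheres in the curve complex*, arXiv:2510.23890.

[CLM] M. Clay, C. Leininger and J. Mangahas, *The geometry of right-angled Artin subgroups of mapping class groups*, Groups Geom. Dyn. 6 (2012).

[FM] B. Farb and D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[FW] K. Fujiwara and K. Whyte, *A note on spaces of asymptotic dimension one*, arXiv:math/0610391.

[Ga] D. Gabai, *On the topology of ending lamination space*, Geom. Topol. 18 (2014).

[Ha] J. Harer, *The virtual cohomological dimension of the mapping class group of an orientable surface*, Invent. Math. 84 (1986).

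[HV] A. Hatcher and K. Vogtmann, *Tethers and homology stability for surfaces*, arXiv:1508.04334.

[HW] W. Hurewicz and H. Wallman, *Dimension Theory*, Princeton University Press, 1941.

[Ko] M. C. Kopreski, *The asymptotic dimension of the grand arc graph is infinite*, arXiv:2402.03603.

[KS] M. C. Kopreski and G. Shaji, *Geometric models and asymptotic dimension for infinite-type surface mapping class groups*, arXiv:2508.06679.

[LS] C. Leininger and S. Schleimer, *Hyperbolic spaces in Teichmüller spaces*, J. Eur. Math. Soc. 16 (2014).

[Lo] E. Looijenga, *Connectivity of complexes of separating curves*, arXiv:1001.0823.

[MM] H. Masur and Y. Minsky, *Geometry of the complex of curves II: Hierarchical structure*, Geom. Funct. Anal. 10 (2000), 902–974.

[Wr] A. Wright, *Spheres in the curve graph and linear connectivity of the Gromov boundary*, arXiv:2304.03004.
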